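\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr T}
\newcommand{\un}{\mathbf 1}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\pur}{\mathfrak p}
\newcommand{\thom}{\mathrm{th}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pic}{Pic}

\title{Duality for oriented motives through the local degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
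\subjclass[2020]{14F42, 14C17}
\keywords{Orientation, Gysin morphism, fundamental class, duality}

\begin{document}

\begin{abstract}
F.~D\'eglise proved that, in any oriented theory of motives over a
noetherian base, the motive of a smooth projective scheme $X$ is dual to a
Tate twist of itself, the duality maps being given by Gysin morphisms. We
give a short proof which starts from the axioms. A homology class of top
dimension has a local degree, and this degree commutes with restriction to
smooth closed subschemes. Restricting to a point shows that the top cell of
projective space can be rescaled to have degree one. Restricting the
rescaled class to $X$ gives the duality. We need no formal group law, excess
intersection formula or double deformation space, and the class of the
diagonal of projective space is never computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

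\section*{Notations}

Throughout, $S$ is a noetherian scheme. Schemes are of finite type over $S$,
and products, smoothness and dimension are relative to $S$. A morphism
$Y\to X$ is \emph{projective} if it is a closed immersion into some
$X\times\PP^N$ followed by the projection. An \emph{affine bundle} is a
morphism which is, Zariski locally on its target, a projection
$U\times\A^r\to U$.

Vector bundles have constant rank, and $\OO$ is the trivial line bundle. If
$E$ is a vector bundle over $B$, then $\PP(E)$ is its scheme of lines and
$\lambda$ is the tautological line bundle on $\PP(E)$. We identify $E$ with
$\PP(E\oplus\OO)-\PP(E)$, and $B$ with the zero section $\PP(\OO)$.

\section{Introduction}

On a closed oriented manifold, the slant product of the class of the
diagonal with the fundamental class equals $1$, and Poincar\'e duality can
be read off from this identity. In algebraic geometry the difficulty is to
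produce the fundamental class. Already for $\PP^N$, the class given by the
top cell has to be corrected, by terms which depend on the formal group law
of the theory. The point of this article is that the correction need not be
computed. It is enough to know that the slant product is invertible, and
this can be checked at one point.

\subsection{The axiomatic framework}

We work in the setting of \cite[2.1]{Deg}, recalled in \ref{axioms}. Each
smooth scheme $X$ has a motive $M(X)$ in a triangulated symmetric monoidal
category $\T$ with unit $\un$. Motives satisfy homotopy invariance, excision
and the K\"unneth formula, the Tate motive is invertible, and line bundles
have first Chern classes. We abbreviate $A(i)[2i]$ to $A\tw i$. The Gysin
morphism of $f$, written $f^*$ in \cite{Deg}, is written $f^!$ here.

\subsection{Central constructions}

We construct the Gysin triangle and the Gysin morphisms, check that they are
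those of \cite{Deg}, and prove the duality theorem \cite[th.~5.23]{Deg}.

\begin{mainthm}[th.~\ref{duality}]
Let $p:X\to S$ be smooth and projective of pure dimension $n$, with diagonal
$\delta$. The morphisms
\begin{gather*}
\un\xrightarrow{p^!}M(X)\tw{-n}\xrightarrow{\delta_*}M(X)\tw{-n}\otimes M(X),\\
M(X)\otimes M(X)\tw{-n}\xrightarrow{\delta^!}M(X)\xrightarrow{p_*}\un
\end{gather*}
make $M(X)\tw{-n}$ a strong dual of $M(X)$.
\end{mainthm}

No result of \cite{Deg} is used in the proof. Besides the axioms, we only
rely on \'etale coordinates for smooth schemes and on elementary properties
of the deformation to the normal cone. The excess, ramification and blow-up
formulas of \cite{Deg}, its formulas for residues and its computation of
cobordism classes are neither needed nor reproved.

\subsection{The degree formula}

The \emph{local degree} of a class $\varphi:\un\tw n\to M(X)$ is
$\deg\varphi=p_*\delta^!(1\otimes\varphi)$, an element of the ring
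$\Hom(M(X),\un)$. A class of degree $1$ gives the duality by a formal
argument, and a class of invertible degree can be rescaled to have degree
$1$. For a closed immersion $i$ one has (prop.~\ref{degree})
\[
\deg(i^!\varphi)=i^*\deg\varphi .
\]
We use this formula twice. For the origin of $\PP^N$, it says that the
degree of the top cell has constant term $1$, and is therefore invertible.
For $X\subset\PP^N$, it turns a class of degree $1$ on $\PP^N$ into a class
of degree $1$ on $X$.

\subsection{Outline of the work}

Section 2 collects the axioms and their formal consequences. In section 3, a
single induction gives the projective bundle theorem, the Thom isomorphism
and the multiplicativity of Thom classes. Section 4 treats closed
immersions; since we allow supports, one deformation suffices to compose two
of them. Section 5 proves the duality. The functoriality of the Gysin
morphisms of general projective morphisms comes afterwards and plays no part
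in that proof.

\subsection{Final commentary}

The earlier proofs known to us all include a separate study of projective
space. D\'eglise \cite[5.5]{Deg} shows that the matrix of the diagonal class
of $\PP^N$ is triangular, by induction on $N$ with the excess intersection
formula, and inverts it. He then develops Gysin morphisms for all projective
morphisms and deduces duality. Panin and Yagunov \cite{PY} give a short
formal proof of duality, but take such functorial Gysin morphisms as an
axiom. In cohomology these are constructed by Panin \cite{Pan2}, using the
formal group law (see also \cite[\S1]{Lev}). Ayoub \cite{Ayo}, and Annala,
Hoyois and Iwasa \cite{AHI} with the Gysin maps of Tang \cite{Tan}, prove
duality for $\PP^N$ by induction on $N$, while Hoyois \cite[\S5.3]{Hoy}
constructs a geometric collapse map. These last results hold without an
orientation, and our argument does not replace them. In the oriented case,
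the study of projective space shrinks to the few lines of proposition
\ref{projspace}. This use of classes of arbitrary degree is the main
simplification, and we do not know of an earlier occurrence of it.

The other ideas are known ones, arranged so as to do less work. The identity
$\deg[X]=1$ is classical \cite[\S11]{MS}. The passage from it to duality
follows \cite{DP} and \cite{PY}, and is close to the trace-cycle theories of
Zavyalov \cite{Zav}. Multiplying classes supported on linear subspaces is
the usual way to prove the Whitney formula \cite[3.13]{Deg}, and Panin and
Smirnov use it for the projective bundle theorem \cite{Pan1}. We run this
argument once for both purposes, which replaces the lemma of Morel used in
\cite[3.3]{Deg}. The use of elementary matrices in lemma \ref{swap} goes
back to Morel and Voevodsky. Proposition \ref{deformation} and its proof are
also theirs \cite[\S3, th.~2.23]{MV}; the version with supports is in
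\cite[\S1]{Lev}. Composing Gysin morphisms by reduction to vector bundles is
standard too, see \cite{Nen}, \cite{Pan2} and \cite[4.32]{Deg}. The last of
these uses a deformation with two parameters and gives more, namely formulas
for residues.

\section{The general setting}

\subsection{Axioms and notations}

Let $(\T,\otimes,\un)$ be a triangulated symmetric monoidal category, with
$\otimes$ exact in each variable. We consider triples $(X;U,V)$, where $U$
and $V$ are subschemes of $X$ and the schemes $X$, $U$, $V$, $U\cap V$ are
smooth. Let $M$ be a covariant functor from these triples to $\T$. Put
\[
M(X/U)=M(X;U,\emptyset),\quad M(X)=M(X/\emptyset),\quad
M_W(X)=M(X/X-W)
\]
for a closed subset $W$ of $X$. A morphism $f:X'\to X$ with
$f^{-1}(W)\subset W'$ induces $f_*:M_{W'}(X')\to M_W(X)$. Put
$\LL=\un(1)[2]=M(\PP^1/\infty)$.

\begin{num}\label{axioms}
We assume the following. These are the axioms of \cite[2.1]{Deg}, without
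(Add) and (Sym)(c), which we shall not need.
\begin{enumerate}
\item[(Htp)] The projection $M(\A^1\times X)\to M(X)$ is an isomorphism.
\item[(Exc)] If $f:X'\to X$ is \'etale and $f^{-1}(W)_{red}\to W_{red}$ is
an isomorphism, then so is $f_*:M_{f^{-1}(W)}(X')\to M_W(X)$.
\item[(Stab)] The object $\LL$ is invertible. We put
$A\tw i=A\otimes\LL^i$ for $i\in\ZZ$.
\item[(Loc)] There is a natural morphism $\partial$ which completes the
functorial maps to a distinguished triangle
\[
M(V/U\cap V)\to M(X/U)\to M(X;U,V)\xrightarrow{\partial}M(V/U\cap V)[1].
\]
\item[(Sym)] There is a natural morphism $\epsilon:M(X;U,V)\to M(X;V,U)$,
with $\epsilon^2=1$, and $\epsilon=1$ when $U=V$. We write
$\partial_{X/U}=\partial\epsilon:M(X/U)\to M(U)[1]$.
\item[(Kun)] There are isomorphisms
$M_W(X)\otimes M_{W'}(X')\simeq M_{W\times W'}(X\times X')$ and
$M(S)\simeq\un$ which make $(X,W)\mapsto M_W(X)$ a symmetric monoidal
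functor. For $U$ open in $X$, they identify
$\partial_{X\times Y/U\times Y}$ with $\partial_{X/U}\otimes1_{M(Y)}$.
\item[(Orient)] There is a natural map of sets
$c_1:\pic(X)\to\Hom(M(X),\LL)$ such that, on $\PP^1$, the class
$c_1(\lambda)$ is the functorial map $M(\PP^1)\to\LL$.
\end{enumerate}
\end{num}

\begin{lm}\label{triple}
For smooth subschemes $U\subset V$ of a smooth scheme $X$, there is a
distinguished triangle
\[
M(V/U)\to M(X/U)\to M(X/V)\to M(V/U)[1].
\]
Its first two arrows are the functorial ones, and the third is
$\partial_{X/V}$ followed by $M(V)[1]\to M(V/U)[1]$.
\end{lm}
\begin{proof}
Consider $\kappa:M(X/V)\to M(X;V,U)\xrightarrow{\epsilon}M(X;U,V)$. If
$\kappa$ is invertible, we transport the triangle (Loc) along it. The second
arrow is as stated because $(X;U,\emptyset)\to(X;U,V)$ factors through
$(X;U,U)$, where $\epsilon=1$. The third is as stated by naturality for
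$(X;\emptyset,V)\to(X;U,V)$.

For $U=\emptyset$, the map $\kappa=\epsilon$ is invertible. Taking moreover
$V=X$, we find $M(X/X)=0$ for every smooth $X$. In general, (Loc) shows that
the cone of $M(X/V)\to M(X;V,U)$ is $M(U/U)[1]=0$, so $\kappa$ is
invertible.
\end{proof}

In particular $M(\infty)\to M(\PP^1)\to\LL$ is a split triangle. So
$c_1(\lambda):M(\PP^1)\to\LL$ is an epimorphism, and by restricting it to
$\infty$ we get $c_1(\OO)=0$.

\subsection{Arguing locally}

\begin{num}
Fix a smooth scheme $B$. Let $Y\to B$ be a morphism of smooth schemes and
$T\subset Y$ a closed subset. For $U$ open in $B$ and $W$ closed in $U$, put
$F(U,W)=M_{T_W}(Y_U)$, where $T_W$ and $Y_U$ are the inverse images. By
(Exc), $F(U',W)\simeq F(U,W)$ whenever $W\subset U'\subset U$. By (Exc) and
lemma \ref{triple}, a closed subset $W'\subset W$ gives a distinguished
triangle
\begin{equation}\label{loctri}
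F(U-W',W-W')\to F(U,W)\to F(U,W')\xrightarrow{+1}.
\end{equation}
A \emph{local family} over $B$ is a finite sum of twists of such $F$. A
\emph{morphism} of local families is a collection of maps $\alpha(U,W)$
which commute with the excision maps and with the three arrows of
\eqref{loctri}. For instance, a $B$-morphism $f:Y'\to Y$ with
$f^{-1}(T)\subset T'$ induces one.
\end{num}

\begin{lm}\label{gluing}
Let $\alpha$ be a morphism of local families over $B$. Suppose that
$\alpha(U,W)$ is invertible whenever $U$ lies in a member of a given open
cover of $B$. Then every $\alpha(U,W)$ is invertible.
\end{lm}
\begin{proof}
Cover $W$ by members $U_1,\dots,U_m$ and use induction on $m$. The case
$m=1$ follows by excision. For $m>1$, apply \eqref{loctri} with $W'=W-U_1$.
\end{proof}

\begin{cor}\label{affine}
For an affine bundle $Y\to B$ and a closed subset $W\subset B$, the map
$M_{Y_W}(Y)\to M_W(B)$ is an isomorphism. Hence every section of the bundle
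induces its inverse.
\end{cor}
\begin{proof}
Locally this is $M_W(U)\otimes M(\A^r)\to M_W(U)$, which is invertible by
(Htp).
\end{proof}

\subsection{Products}

By lemma \ref{triple}, (Htp) and (Exc), we have isomorphisms
\begin{equation}\label{tate}
\LL\xrightarrow{\ \sim\ }M_0(\PP^1)\xleftarrow{\ \sim\ }M_0(\A^1).
\end{equation}

\begin{lm}\label{swap}
The symmetry of $\LL\otimes\LL$ is the identity.
\end{lm}
\begin{proof}
The automorphism $x\mapsto-x$ of $\PP^1$ preserves $\lambda$, hence the
epimorphism $c_1(\lambda)$. So it acts trivially on $\LL\simeq M_0(\A^1)$.
An elementary matrix is joined to the identity by an $\A^1$-family of linear
automorphisms, so it acts trivially on $M_0(\A^2)\simeq\LL\otimes\LL$ by
\ref{affine}. The exchange of the two coordinates is a product of elementary
matrices and $\mathrm{diag}(1,-1)$.
\end{proof}

\begin{num}
The identifications $\LL^i\otimes\LL^j=\LL^{i+j}$ are therefore associative
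and commutative. From now on we move twists freely across tensor products,
and use the same symbol for a morphism and for its twists.

For $x:M_W(X)\to A$ and $y:M_T(X)\to A'$, the diagonal $\delta$ of $X$ gives
\[
x\boxtimes y=(x\otimes y)\delta_*:M_{W\cap T}(X)\to A\otimes A'.
\]
By (Kun), this product is associative, commutative and natural in $X$. Put
$H^i_W(X)=\Hom(M_W(X),\LL^i)$, and drop $W$ when $W=X$. For such
\emph{classes} we write $xy=x\boxtimes y$ and $f^*x=xf_*$. Thus $H^*(X)$ is
a commutative graded ring.
\end{num}

\begin{lm}\label{cup}
Let $p:Y\to B$ be a morphism of smooth schemes and $x\in H^i(Y)$. The maps
$p_*\boxtimes x:M_{Y_W}(Y_U)\to M_W(U)\tw i$ form a morphism of local
families.
\end{lm}
\begin{proof}
They are the maps induced by the $B$-morphism $(p,1):Y\to B\times Y$,
followed by $1\otimes x:M_W(U)\otimes M(Y)\to M_W(U)\tw i$. By (Kun) and
lemma \ref{triple}, the triangles \eqref{loctri} for $B\times Y$ are those
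for $B$ tensored with $M(Y)$. So $1\otimes x$ commutes with their arrows.
\end{proof}

\section{Chern classes and Thom classes}

For a vector bundle $E$ of rank $r$ over a smooth scheme $B$, let
$p:\PP(E)\to B$ be the projection. Put $h=-c_1(\lambda)\in H^1(\PP(E))$ and
\[
\varepsilon_E=(p_*\boxtimes h^i)_{0\le i<r}:
M(\PP(E))\to\bigoplus_{0\le i<r}M(B)\tw i .
\]
Let $(\mathrm{PB}_r)$ be the assertion that $\varepsilon_E$ is an
isomorphism for every $B$ and every $E$ of rank at most $r$. We first draw
its consequences, then use them to prove $(\mathrm{PB}_{r+1})$.

\subsection{Thom classes}

In this subsection we assume $(\mathrm{PB}_r)$.

\begin{num}\label{thomclass}
Let $E$ have rank $e\le r$. By (Stab), $H^*(\PP(E))$ is a free
$H^*(B)$-module with basis $1,\dots,h^{e-1}$. So there is a unique
polynomial
\[
\chi_E(x)=x^e+c_1(E)x^{e-1}+\dots+c_e(E),\qquad c_i(E)\in H^i(B),
\]
such that $\chi_E(h)=0$ on $\PP(E)$.

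Let $F$ be any vector bundle over $B$. The linear projection
$\PP(E\oplus F)-\PP(F)\to\PP(E)$ is a vector bundle, whose zero section is
the inclusion of $\PP(E)$. Hence \ref{triple} and \ref{affine} give a
distinguished triangle
\begin{equation}\label{split}
M(\PP(E))\to M(\PP(E\oplus F))\to M_{\PP(F)}(\PP(E\oplus F))\xrightarrow{+1}.
\end{equation}
It is split, because the isomorphism $\varepsilon_E$ factors through its
first arrow. Consequently the class $\chi_E(h)$ on $\PP(E\oplus F)$ comes
from a \emph{unique} class
\[
\theta_{E,F}\in H^e_{\PP(F)}(\PP(E\oplus F)).
\]
The \emph{Thom class} $t(E)\in H^e_B(E)$ is the restriction of
$\theta_{E,\OO}$ to $E$. By uniqueness, all these classes are compatible
with base change and with isomorphisms of bundles. For $W$ closed in $B$,
and with $p$ now the projection of $E$, we put
\[
\thom^W_E=p_*\boxtimes t(E):M_W(E)\to M_W(B)\tw e,\qquad
\thom_E=\thom_E^B .
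\]
\end{num}

\begin{lm}\label{mult}
If $E\oplus E'$ has rank at most $r$, then
$\chi_{E\oplus E'}=\chi_E\chi_{E'}$ and $t(E\oplus E')=t(E)\,t(E')$, both
factors being pulled back to $E\oplus E'$.
\end{lm}
\begin{proof}
On $P=\PP(E\oplus E'\oplus\OO)$, the product
$\theta_{E,E'\oplus\OO}\,\theta_{E',E\oplus\OO}$ has support in $B$ and
lifts $\chi_E(h)\chi_{E'}(h)$. The latter class therefore vanishes on
$\PP(E\oplus E')$, which does not meet $B$. By uniqueness,
$\chi_E\chi_{E'}=\chi_{E\oplus E'}$ and the product is
$\theta_{E\oplus E',\OO}$.

By symmetry, it remains to see that $\theta_{E,E'\oplus\OO}$ restricts on
$E\oplus E'$ to the pullback of $t(E)$. Consider the vector bundle
$q:P-\PP(E')\to\PP(E\oplus\OO)$. On its total space
$\theta_{E,E'\oplus\OO}$ is a class with support in $q^{-1}(B)$. Its
restriction to the zero section is $\theta_{E,\OO}$, by uniqueness, so it
equals $q^*\theta_{E,\OO}$ by \ref{affine}. Finally, $q$ restricts to the
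projection $E\oplus E'\to E$.
\end{proof}

\begin{lm}\label{step}
If $E$ has rank $r$, then $\varepsilon_{E\oplus\OO}$ is invertible if and
only if $\thom_E$ is.
\end{lm}
\begin{proof}
Replace the last component $p_*\boxtimes h^r$ of $\varepsilon_{E\oplus\OO}$
by $p_*\boxtimes\chi_E(h)$. This amounts to composing with a unipotent
triangular automorphism of the target. The new map sends the split triangle
\eqref{split}, for $F=\OO$, to the split triangle
\[
\bigoplus_{i<r}M(B)\tw i\to\bigoplus_{i\le r}M(B)\tw i\to M(B)\tw r .
\]
On the first term it induces the isomorphism $\varepsilon_E$. On the third
it induces $p_*\boxtimes\theta_{E,\OO}$, which (Exc) identifies with
$\thom_E$.
\end{proof}

\subsection{The projective bundle theorem}

\begin{thm}\label{pbt}
For every vector bundle $E$ over a smooth scheme, $\varepsilon_E$ and
$\thom_E$ are isomorphisms. Moreover $H^*(\PP^N)=H^*(S)[h]/(h^{N+1})$.
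\end{thm}
\begin{proof}
The assertion $(\mathrm{PB}_1)$ is clear. Assume $(\mathrm{PB}_r)$ with
$r\ge1$, and first take $B=S$. As $c_1(\OO)=0$, we have $\chi_\OO(x)=x$.
Hence $t(\OO):M_0(\A^1)\to\LL$ is invertible: by (Orient), it is the
identification \eqref{tate} multiplied by $-1$. By lemma \ref{mult} and
(Kun), $\thom_{\OO^r}=t(\OO)^{\otimes r}$ is invertible. By lemma
\ref{step}, so is $\varepsilon_{\OO^{r+1}}$.

Now let $E$ have rank $r+1$ over any $B$. By lemma \ref{cup},
$\varepsilon_E$ extends to a morphism of local families. If $E$ is trivial
over $U$, its value at $(U,W)$ is
$1_{M_W(U)}\otimes\varepsilon_{\OO^{r+1}}$. So lemma \ref{gluing} gives
$(\mathrm{PB}_{r+1})$.

Thus $(\mathrm{PB}_r)$ holds for all $r$. Lemma \ref{step} shows that every
$\thom_E$ is invertible, and lemma \ref{mult} gives
$\chi_{\OO^{N+1}}(x)=x^{N+1}$.
\end{proof}

\section{The Gysin triangle}

A \emph{smooth pair} $(X,Z)$ of codimension $c$ is a smooth scheme $X$ with
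a smooth closed subscheme $Z$ of pure codimension $c$. A morphism
$f:(X',Z')\to(X,Z)$ of smooth pairs is \emph{transversal} if
$Z'=Z\times_XX'$ and the codimensions agree. The normal bundle $N_{Z'}X'$ is
then the pullback of $N_ZX$.

\subsection{Purity isomorphism}

\begin{num}\label{charts}
Let $(X,Z)$ be a smooth pair of codimension $c$. Zariski locally around each
point of $Z$, there is an \'etale morphism $X\to\A^c\times\A^d$ such that
$Z$ is the inverse image of $0\times\A^d$ \cite[17.12.2]{EGA}. Suppose such
a \emph{chart} is given on $X$, and form
$X\times_{\A^c\times\A^d}(\A^c\times Z)$. In this scheme, the inverse images
of $Z$ and of $0\times Z$ both equal $Z\times_{\A^d}Z$, in which the
diagonal is open. Remove the closed subset $(Z\times_{\A^d}Z)-Z$ and call
$\Omega$ what is left. We obtain \'etale transversal morphisms, which are
the identity on $Z$:
\begin{equation}\label{roof}
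(X,Z)\leftarrow(\Omega,Z)\to(\A^c\times Z,Z).
\end{equation}
\end{num}

\begin{num}\label{defspace}
Let $\mathcal I$ be the ideal of $Z$, with $\mathcal I^m=\OO_X$ for $m\le0$.
The deformation space
$D_ZX=\operatorname{Spec}_X\big(\bigoplus_{m\in\ZZ}\mathcal I^mu^{-m}\big)$
lies over $\A^1\times X$ and contains $\A^1\times Z$ as a closed subscheme
(cf.\ \cite[ch.~5]{Ful}). Its fibres at $u=1$ and $u=0$ give
\begin{equation}\label{defdiag}
(X,Z)\xrightarrow{\sigma_1}(D_ZX,\A^1\times Z)\xleftarrow{\sigma_0}(N_ZX,Z).
\end{equation}
The following facts can be read off the defining algebra.
\begin{enumerate}
\item[(a)] The diagram is functorial for morphisms $f:X'\to X$ with
$Z'=Z\times_XX'$. If $f$ is flat, then $D_{Z'}X'=D_ZX\times_XX'$. If $f$ is
a closed immersion, so is $D_{Z'}X'\to D_ZX$.
\item[(b)] If $X$ is a vector bundle with zero section $Z$, then
$D_ZX\simeq\A^1\times X$, and $\sigma_1,\sigma_0$ become the sections $1$
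and $0$.
\end{enumerate}
Together with \eqref{roof}, they show that $D_ZX$ is smooth over $\A^1$, and
that $\sigma_0,\sigma_1$ are transversal morphisms of smooth pairs.
\end{num}

\begin{prop}\label{deformation}
For every closed subset $W\subset Z$, both maps
\[
M_W(X)\xrightarrow{\sigma_{1*}}M_{\A^1\times W}(D_ZX)
\xleftarrow{\sigma_{0*}}M_W(N_ZX)
\]
are isomorphisms.
\end{prop}
\begin{proof}
The $X$-morphisms \eqref{defdiag} induce morphisms of local families over
$X$, and these families vanish over $X-Z$. By lemma \ref{gluing} we may
assume that $X$ has a chart. By \eqref{roof}, \ref{defspace}(a) and (Exc),
we may then assume $X=\A^c\times Z$. This case follows from
\ref{defspace}(b) and \ref{affine}.
\end{proof}

\begin{df}
Let $(X,Z)$ be a smooth pair of codimension $c$, with immersion $i$. For $W$
closed in $Z$, put
\[
\pur^W_{X,Z}=\thom^W_{N_ZX}\,\sigma_{0*}^{-1}\sigma_{1*}:
M_W(X)\to M_W(Z)\tw c .
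\]
By theorem \ref{pbt}, $\pur_{X,Z}=\pur^Z_{X,Z}$ is invertible; it is the
\emph{purity isomorphism}. The \emph{Gysin morphism} $i^!$ is
$M(X)\to M_Z(X)$ followed by $\pur_{X,Z}$. Lemma \ref{triple} yields the
\emph{Gysin triangle}
\[
M(X-Z)\to M(X)\xrightarrow{i^!}M(Z)\tw c\to M(X-Z)[1].
\]
The \emph{class of $Z$}, denoted $\eta_X(Z)\in H^c(X)$, is $i^!$ followed by
the map induced by $Z\to S$.
\end{df}

\begin{lm}\label{props}
\begin{enumerate}
\item Let $f:(X',Z')\to(X,Z)$ be transversal, with restriction $g:Z'\to Z$.
If $W\subset Z$ and $W'\subset Z'$ are closed and $g^{-1}(W)\subset W'$,
then $\pur^W_{X,Z}f_*=g_*\pur^{W'}_{X',Z'}$. In particular
$i^!f_*=g_*i'^{\,!}$ and $f^*\eta_X(Z)=\eta_{X'}(Z')$.
\item For a vector bundle $E$ over $Z$, we have $\pur^W_{E,Z}=\thom^W_E$.
\item For $Y$ smooth, $(1_Y\times i)^!=1\otimes i^!$ and
$(i\times1_Y)^!=i^!\otimes1$.
\item If $\rho:X\to Z$ is a retraction of $i$, then
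$i^!=\rho_*\boxtimes\eta_X(Z)$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Since $N_{Z'}X'=g^*N_ZX$, the inverse image of $\A^1\times Z$ in
$D_{Z'}X'$ is $\A^1\times Z'$. So $f$ induces a morphism between the
diagrams of proposition \ref{deformation}, and Thom classes commute with
base change.

(2) Here $\sigma_{0*}=\sigma_{1*}$, by \ref{defspace}(b) and \ref{affine}.

(3) The diagram \eqref{defdiag} of the product pair is the product of
\eqref{defdiag} with $Y$, and the Thom class is the pullback of $t(N_ZX)$.
Apply (Kun).

(4) The morphism $(\rho,1):(X,Z)\to(Z\times X,Z\times Z)$ is transversal. By
(1) and (3), $\delta_{Z*}i^!=(1\otimes i^!)(\rho,1)_*$. Now project the
second factor $Z$ to $S$.
\end{proof}

\begin{rem}\label{samepurity}
In \cite[4.3]{Deg}, the purity isomorphisms are characterized by two
conditions. The first is (1) for $W=Z$, $W'=Z'$. The second says that, for
$E$ of rank $r$, the Gysin morphism of the zero section of
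$\PP(E\oplus\OO)$ is left inverse to the restriction of
$\varepsilon_{E\oplus\OO}^{-1}$ to $M(B)\tw r$. This holds here, because by
(1) and (2) that Gysin morphism is $p_*\boxtimes\chi_E(h)$, and $\chi_E$ is
monic. Our Gysin triangle is therefore the one of \cite{Deg}.
\end{rem}

\subsection{Composition of closed immersions}

\begin{thm}\label{comp}
Let $Z\xrightarrow kY\xrightarrow iX$ be closed immersions of pure
codimension between smooth schemes. Then $k^!i^!=(ik)^!$.
\end{thm}
\begin{proof}
By \ref{props}(1), applied to the identity of $(X,Y)$ with the supports
$Z\subset Y$, the morphism $k^!i^!$ is $M(X)\to M_Z(X)$ followed by
$\pur_{Y,Z}\,\pur^Z_{X,Y}$. So it suffices to prove that
\[
u(X,Y,Z)=\pur_{Y,Z}\ \pur^Z_{X,Y}\ \pur_{X,Z}^{-1},
\]
an endomorphism of a twist of $M(Z)$, is the identity.

Consider a morphism of flags $(X',Y',Z')\to(X,Y,Z)$ which is transversal to
$Y$ and to $Z$, with restriction $g:Z'\to Z$. By \ref{props}(1),
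$g_*u(X',Y',Z')=u(X,Y,Z)g_*$. When $g_*$ is invertible, the claims for the
two flags are thus equivalent. This applies to both morphisms
\[
(X,Y,Z)\xrightarrow{\sigma_1}(D_ZX,D_ZY,\A^1\times Z)
\xleftarrow{\sigma_0}(N_ZX,N_ZY,Z).
\]
By \ref{affine}, it also applies to the pullback of the last flag along the
affine bundle over $Z$ of linear retractions of $N_ZY\subset N_ZX$. We may
therefore assume that the flag is $(E\oplus F,E,Z)$, for vector bundles $E$
and $F$ over $Z$.

Let $q:E\oplus F\to E$ and $p:E\to Z$ be the projections. Then $q$ is the
vector bundle $p^*F$, and \ref{props}(2) and lemma \ref{mult} give
\begin{align*}
\pur_{E,Z}\,\pur^Z_{E\oplus F,E}
&=\big(p_*\boxtimes t(E)\big)\big(q_*\boxtimes t(F)\big)\\
&=(pq)_*\boxtimes\big(t(E)\,t(F)\big)=\pur_{E\oplus F,Z}.\qedhere
\end{align*}
\end{proof}

\section{Duality and Gysin morphism}

\subsection{Preliminaries}

We call a pairing $b:A\otimes A\to\LL^n$ \emph{perfect} if it has a
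\emph{copairing}, that is, a morphism $c:\LL^n\to A\otimes A$ such that
\begin{equation}\label{zigzag}
(b\otimes1)(1\otimes c)=1_A=(1\otimes b)(c\otimes1).
\end{equation}
This says exactly that $b$ and $c$ make $A\tw{-n}$ a strong dual of $A$ in
the sense of \cite{DP}. If $b$ and $c$ are invariant under the symmetry of
$A\otimes A$, the two identities are equivalent, by reversing the order of
the three factors. If $b$ is perfect, a morphism $\varphi:\LL^n\to A$ is
determined by $d=b(1\otimes\varphi)$, since the second identity gives
$\varphi=(1\otimes d)c$.

\subsection{The local degree}

In this subsection $p:X\to S$ is smooth, separated and of pure dimension
$n$, with diagonal $\delta$. We put
\[
\eta=\eta_{X\times X}(X)=p_*\delta^!:M(X)\otimes M(X)\to\LL^n .
\]
This pairing is symmetric, by \ref{props}(1) for the exchange of the
factors.

\begin{df}
A \emph{top class} of $X$ is a morphism $\varphi:\LL^n\to M(X)$. Its
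\emph{local degree} is $\deg\varphi=\eta(1\otimes\varphi)\in H^0(X)$. A
\emph{fundamental class} is a top class of local degree $1$.
\end{df}

For $X=S$ we have $\eta=1$, by \ref{props}(2) for the zero bundle, and so
$\deg\varphi=\varphi$.

\begin{lm}\label{graph}
Let $a:Y\to X$ be a morphism from a smooth scheme, with graph
$\gamma_a:Y\to Y\times X$. For every top class $\varphi$ of $X$,
\[
\gamma_a^!(1\otimes\varphi)=1_{M(Y)}\boxtimes a^*\deg\varphi .
\]
\end{lm}
\begin{proof}
The morphism $a\times1:(Y\times X,Y)\to(X\times X,X)$ is transversal, so the
class of the graph is $\eta(a_*\otimes1)$. The projection to $Y$ is a
retraction of $\gamma_a$, so \ref{props}(4) gives
\[
\gamma_a^!=\big(1\otimes\eta(a_*\otimes1)\big)(\delta_{Y*}\otimes1).
\]
Composing with $1\otimes\varphi$, we get
$\big(1\otimes(\deg\varphi)a_*\big)\delta_{Y*}$.
\end{proof}

\begin{prop}\label{degree}
Let $i:Z\to X$ be the immersion of a smooth closed subscheme of pure
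dimension. For every top class $\varphi$ of $X$,
\[
\deg(i^!\varphi)=i^*\deg\varphi .
\]
\end{prop}
\begin{proof}
We have $\gamma_i=(1_Z\times i)\delta_Z$. By \ref{props}(3), theorem
\ref{comp} and lemma \ref{graph},
\[
\delta_Z^!(1\otimes i^!\varphi)=\gamma_i^!(1\otimes\varphi)
=1\boxtimes i^*\deg\varphi .
\]
Now compose with $M(Z)\to\un$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $X$ has a top class whose local degree is invertible. Then $X$
has a unique fundamental class $[X]$, and $\eta$ is perfect with copairing
$\delta_*[X]$.
\end{prop}
\begin{proof}
The second projection is a retraction of $\delta$, so \ref{props}(4) gives
$\delta^!=(\eta\otimes1)(1\otimes\delta_*)$. Lemma \ref{graph} for $a=1_X$
then reads, for any top class $\varphi$,
\begin{equation}\label{key}
(\eta\otimes1)(1\otimes\delta_*\varphi)=1\boxtimes\deg\varphi .
\end{equation}
Composing with a class $v\in H^0(X)$, we obtain
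$\deg\big((1\boxtimes v)\varphi\big)=v\deg\varphi$. If $\deg\varphi$ is
invertible, we take for $v$ its inverse and get a fundamental class $[X]$.

For $\varphi=[X]$, formula \eqref{key} is the first identity \eqref{zigzag},
with $b=\eta$ and $c=\delta_*[X]$. Both are symmetric, so $\eta$ is perfect.
A top class is then determined by its local degree, whence the uniqueness.
\end{proof}

\subsection{The duality pairing}

\begin{prop}\label{projspace}
The scheme $\PP^N$ has a top class whose local degree is invertible.
\end{prop}
\begin{proof}
Let $s:S\to\PP^N$ be the origin. The triangle \eqref{split} for $E=\OO^N$,
$F=\OO$ is split, so $s^!:M(\PP^N)\to\LL^N$ has a section $\varphi$. By
proposition \ref{degree},
\[
s^*\deg\varphi=\deg(s^!\varphi)=1 .
\]
Now $H^*(\PP^N)=H^*(S)[h]/(h^{N+1})$ and $s^*h=-c_1(\OO)=0$, so the kernel
of $s^*$ is a nilpotent ideal. Hence $\deg\varphi$ is invertible.
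\end{proof}

\begin{df}\label{gysinp}
For the projection $\pi:\PP^N\to S$, we put $\pi^!=[\PP^N]$. Let $p:X\to S$
be smooth and projective of pure dimension $n$. We choose a closed immersion
$i:X\to\PP^N$ and put $p^!=i^!\pi^!:\un\to M(X)\tw{-n}$.
\end{df}

The equality $\deg[\PP^N]=1$ means $\eta(1\otimes\pi^!)=\pi_*$. In other
words, $\pi^!$ is the transpose of $\pi_*$ for the perfect pairing $\eta$ of
$\PP^N$, which is how it is defined in \cite[5.6]{Deg}. In view of remark
\ref{samepurity}, $p^!$ is the Gysin morphism of \cite[5.12]{Deg}.

\begin{thm}\label{duality}
Let $p:X\to S$ be smooth and projective of pure dimension $n$, with diagonal
$\delta$. Then $p^!$ does not depend on the choice of $i$, and the morphisms
$\delta_*p^!$ and $p_*\delta^!$ make $M(X)\tw{-n}$ a strong dual of $M(X)$.
\end{thm}
\begin{proof}
By proposition \ref{degree}, $\deg p^!=i^*\deg[\PP^N]=1$. By proposition
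\ref{criterion}, $p^!$ is the unique fundamental class of $X$, and
$p_*\delta^!$ is perfect with copairing $\delta_*p^!$.
\end{proof}

\begin{rem}
The argument also covers smooth closed subschemes of pure dimension of
$\PP(E)$, for any vector bundle $E$ over $S$, say of rank $N$. Indeed,
proposition \ref{projspace} holds for $\PP(E\oplus\OO)$ with the same proof,
once we know that $h$ is nilpotent. Choose a finite open cover $(U_j)$ of
$S$ which trivializes $E$. For each $j$, the class $h^{N+1}$ vanishes over
$U_j$, so it lifts to a class supported over $S-U_j$. The product of these
lifts has empty support, and is therefore zero.
\end{rem}

\subsection{The Gysin morphism of a projective morphism}

Let $f:Y\to X$ be a projective morphism of pure codimension $d$ between
smooth schemes. A \emph{presentation} of $f$ is a closed $X$-immersion
$k:Y\to X\times P$, where $P$ is a finite, possibly empty, product of
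projective spaces. Let $\tau_P$ be the tensor product of the fundamental
classes of the factors, and put
\[
f^!=k^!(1\otimes\tau_P):M(X)\to M(Y)\tw d .
\]
For $P=\PP^N$ this is the definition of \cite[5.12]{Deg}.

\begin{prop}
The morphism $f^!$ does not depend on the presentation. If $g:Z\to Y$ is a
second morphism of the same kind, then $g^!f^!=(fg)^!$.
\end{prop}
\begin{proof}
For any $b:Y\to\PP^N$, the morphism $(k,b)=(k\times1)\gamma_b$ is another
presentation. By theorem \ref{comp}, \ref{props}(3) and lemma \ref{graph},
\[
(k,b)^!(1\otimes\tau_P\otimes[\PP^N])
=\gamma_b^!(1\otimes[\PP^N])\,k^!(1\otimes\tau_P)=k^!(1\otimes\tau_P).
\]
So adding a factor to $P$ changes nothing. Neither does permuting the
factors, by \ref{props}(1). Two presentations $(f,a)$ and $(f,a')$ therefore
give the same morphism as $(f,a,a')$.

If $l:Z\to Y\times Q$ presents $g$, then $(k\times1_Q)l$ presents $fg$, and
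\[
(fg)^!=l^!(k^!\otimes1)(1\otimes\tau_P\otimes\tau_Q)
=l^!(1\otimes\tau_Q)\,k^!(1\otimes\tau_P)=g^!f^!.\qedhere
\]
\end{proof}

\end{document}
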